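# A Short Proof of Support Recovery by Swapping Variables

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider SWAP, the algorithm of Vats and Baraniuk that estimates the support of a sparse vector by exchanging one variable at a time until the least-squares loss stops decreasing. Their main theorem gives conditions under which SWAP finds the true support from an arbitrary initialization. We give a short, self-contained proof. The key fact is that SWAP can stop at a given wrong support only if the noise lies in one of two fixed half-spaces, so a scalar tail bound completes the argument. The proof drops two of the original hypotheses and bounds the probability of error by $2/\binom pk$, for $p$ variables of which $k$ are active. The same inequalities also bound the number of swaps.

## 1. Introduction

In sparse regression, we observe $y=X\beta^*+w$ and seek the locations of the non-zero entries of $\beta^*$. When the columns of $X$ are correlated, an irrelevant column can imitate a relevant one, so it is useful for an algorithm to be able to undo its choices. Vats and Baraniuk (2013a,b) analyzed such an algorithm, called SWAP. We write [VB] for the long version (2013b). Our subject is its main result, the recovery guarantee for an arbitrary initialization (Theorem 4 in Section 4.3.2 of [VB]).

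### 1.1 The Proof: Overview

The proof in [VB] expands the change in loss caused by a swap into a signal term, a cross term, and a quadratic form in the noise. It bounds each term, using a concentration inequality for quadratic forms for the last one. A second probabilistic argument, for the exhaustive search decoder, shows that SWAP stays at the true support.

We avoid the expansion, the concentration inequality, and the exhaustive search decoder. Our proof rests on two properties:

- **(P1)** Whether a swap helps is decided by comparing two inner products with $y$. If no swap helps at a wrong support, this comparison gives a *linear* inequality in the noise.
- **(P2)** SWAP always stops. If it cannot stop at a wrong support, then it stops at the true one.

### 1.2 Related Work

The closest argument, and the only earlier proof of the theorem that we know of, is that of Vats and Baraniuk. We keep their strategy of finding an improving swap at every wrong support, and their measure $\rho_{2k}\beta_{\min}$ of signal strength.

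The use of Hölder's inequality to compare a wrong column with the true ones is due to Tropp (2004). Soussen et al. (2013) developed its form for projected columns. Noisy versions for forward selection appear in Zhang (2009), Cai and Wang (2011), and Hashemi and Vikalo (2016), and our inequality (8) is of this type. What we add is to bound the largest correlation with a missing variable from below by a fixed average. This collects all of the noise into one linear form with two orthogonal parts.

Gamarnik and Zadik (2017) prove support recovery for a related local search when $X$ has independent Gaussian entries. Axiotis and Sviridenko (2020) analyze local search through restricted condition numbers. These hypotheses differ from the ones considered here. Our count of the swaps uses a contraction argument that is standard for greedy methods (Shalev-Shwartz et al., 2010; Das and Kempe, 2011).

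## 2. SWAP: Problem Formulation

Let $y=X\beta^*+w$ with $X\in\mathbb R^{n\times p}$. As in [VB], we assume the following throughout:

- **(A1)** The support $S^*$ of $\beta^*$ has size $k$, where $1\le k<p$. Variables in $S^*$ are *active*, and the others are *inactive*.
- **(A2)** The matrix $X$ is deterministic, and each column satisfies $\|X_j\|_2^2=n$.
- **(A3)** The entries of $w$ are independent, with $\mathbb E e^{tw_j}\le e^{t^2\sigma^2/2}$ for all real $t$.

All quantities may depend on $p$. For a set $S$, let $\Pi^\perp[S]$ be the projection onto the orthogonal complement of the column span of $X_S$. The loss of $S$ is
$$
\mathcal L(S)=\|\Pi^\perp[S]y\|_2^2 .
$$

Section 3 recalls the algorithm, Section 4 states the results, and Section 5 concludes. The main argument is in Appendix A.

## 3. SWAP: Description

SWAP starts from a support $S^{(1)}$ of size $k$. At a support $S$, it examines the sets $(S\setminus\{i\})\cup\{j\}$ with $i\in S$ and $j\notin S$. If none has smaller loss than $S$, we call $S$ *stable*, and SWAP returns $\widehat S=S$. Otherwise, SWAP moves to one with the smallest loss and repeats.

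The loss strictly decreases and there are finitely many supports. Hence SWAP always returns a stable support.

## 4. Theoretical Analysis of SWAP

Section 4.1 recalls the parameters of [VB], and Section 4.2 states the results. Section 4.3 gives an example concerning two variants of the main theorem. Section 4.4 collects some remarks.

### 4.1 Some Important Parameters

Let $\beta_{\min}=\min_{j\in S^*}|\beta_j^*|$. The restricted eigenvalues are
$$
\rho_{2k}=\inf\left\{\frac{\|X\theta\|_2^2}{n\|\theta\|_2^2}:\ \|\theta\|_0\le 2k,\ S^*\subseteq\operatorname{supp}\theta\right\},
$$
$$
\rho_{s,\ell}=\inf\left\{\frac{\|X\theta\|_2^2}{n\|\theta\|_2^2}:\ 0<\|\theta\|_0\le s,\ |S^*\cap\operatorname{supp}\theta|\ge\ell\right\}.
$$
We assume $\rho_{2k}>0$, as the condition on $n$ in [VB] requires. By continuity, whenever $|S|=k$,
$$
\|X\theta\|_2^2\ge n\rho_{2k}\|\theta\|_2^2\qquad\text{for all $\theta$ supported in } S\cup S^*. \tag{1}
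$$

Let $\Omega_{k,d}=\{S:|S|=k,\ |S^*\setminus S|\le d\}$ and $\Sigma^A=X^\top\Pi^\perp[A]X/n$. The correlation parameter is
$$
\gamma_d=\max_{S\in\Omega_{k,d}\setminus\{S^*\}}\ \min_{i\in S\setminus S^*}\frac{\big\|\Sigma^A_{i,T}(\Sigma^A_{T,T})^{-1}\big\|_1^2}{\Sigma^A_{i,i}},
\qquad A=S\setminus\{i\},\quad T=S^*\setminus S. \tag{2}
$$
Finally, let
$$
g(\delta,\rho,c)=\delta-1+2c\big(\sqrt\delta+1/\sqrt\rho\big)+2c^2 .
$$

### 4.2 Statement of the Main Results

The recovery guarantees follow from one estimate, proved in Appendix A.

**Proposition 1.** *Let $1\le d\le k$ and $\gamma_d<1$. Every $S\in\Omega_{k,d}\setminus\{S^*\}$ satisfies*
$$
\Pr(S\text{ is stable})\le 2\exp\left(-\frac{n(1-\sqrt{\gamma_d})^2\rho_{2k}^2\beta_{\min}^2}{4\sigma^2}\right),
$$
*where the right side is read as $0$ if $\sigma=0$.*

#### 4.2.1 Initialization with an Arbitrary Support

**Theorem 2.** *Suppose that, for some $c>0$,*
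$$
g(\gamma_k,\rho_{k,1},c\sigma)<0\qquad\text{and}\qquad n>\frac{2\log\binom pk}{c^2\beta_{\min}^2\rho_{2k}^2}.
$$
*Then, with probability at least $1-2/\binom pk$, SWAP returns $S^*$ from every initial support of size $k$. In particular, $\Pr(\widehat S=S^*)\to1$ as $p\to\infty$.*

**Proof.** Taking $\theta$ to be an active coordinate vector shows that $\rho_{k,1}\le1$. So $g<0$ gives $2c\sigma(1+\sqrt{\gamma_k})<1-\gamma_k$, that is,
$$
2c\sigma<1-\sqrt{\gamma_k}. \tag{3}
$$
By Proposition 1, each wrong support is stable with probability at most $2e^{-c^2n\rho_{2k}^2\beta_{\min}^2}\le2\binom pk^{-2}$. With probability at least $1-2/\binom pk\ge 1-2/p$, none of them is stable. The stable support that SWAP returns is then $S^*$. ∎

Theorem 2 contains Theorem 4 of [VB], with the same constants. That theorem also assumes $c^2<1/(18\sigma^2)$ and $\log\binom pk>4+\log(k^2(p-k))$. Both assumptions serve the analysis of exhaustive search, which we do not need.

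#### 4.2.2 Initialization with the Output of Another Algorithm

Suppose that $S^{(1)}$ misses $d\ge1$ active variables. Let $\mathcal E$ be the event that $S^{(1)}$ has smaller loss than every other support of size $k$ that misses at least $d$ active variables.

**Corollary 3.** *If, for some $c>0$, we have $g(\gamma_d,\rho_{k,1},c\sigma)<0$ and $n>6\log\binom pd/(c^2\beta_{\min}^2\rho_{2k}^2)$, then*
$$
\Pr(\widehat S\ne S^*)\le\Pr(\mathcal E^c)+2\tbinom pd^{-4}.
$$

**Proof.** On $\mathcal E$, the output lies in $\Omega_{k,d}$, because the loss never increases. Each member of $\Omega_{k,d}$ arises from $S^*$ by deleting $d$ variables and adding $d$ variables, so $|\Omega_{k,d}|\le\binom pd^2$. Inequality (3) now holds with $\gamma_d$. By Proposition 1, each wrong member is stable with probability at most $2\binom pd^{-6}$. A union bound finishes the proof. ∎

#### 4.2.3 Number of Iterations

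Section 4.5 of [VB] asks how many iterations SWAP needs. Appendix B derives the following bound from the inequalities used for Proposition 1.

**Proposition 4.** *Under the hypotheses of Theorem 2, with probability at least $1-2\binom pk^{-1/8}$, SWAP reaches $S^*$ from every initial support of size $k$ in at most*
$$
1+\frac{8k}{\eta\rho_{2k}}\log\frac{392\,\|y\|_2^2}{\eta\, n\rho_{2k}^2\beta_{\min}^2}
$$
*swaps, where $\eta=1-\sqrt{\gamma_k}$.*

### 4.3 Example

Sections 4.3.3 and 4.3.4 of [VB] state two variants of the main theorem, as Theorems 5 and 6. The following example explains why we do not reprove them in their printed form. None of our proofs depends on it.

Take $n=p$ large, $k=\lfloor\log p\rfloor$, and $w=0$, which satisfies (A3) with $\sigma=1$. Let $C=\{1,2,3\}$ and $D=\{4,5,6\}$, and let $K$ consist of $k-3$ further indices. Let $\beta^*$ be the indicator vector of $S^*=C\cup K$. Put $X=\sqrt n\,\Sigma^{1/2}$, where
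$$
\Sigma_{ij}=\begin{cases}1& i=j,\\ \epsilon&\text{one index is in $C$ and the other is in $D$},\\ -\tfrac12+5\epsilon^2& i\neq j\text{ and both are in }D,\\ 0&\text{otherwise.}\end{cases}
$$
The eigenvalues of $\Sigma$ are $1$, $\frac32-5\epsilon^2$, and those of $\left(\begin{smallmatrix}1&3\epsilon\\3\epsilon&10\epsilon^2\end{smallmatrix}\right)$. For small fixed $\epsilon>0$, all restricted eigenvalues are therefore bounded below by a positive constant independent of $p$.

As $\epsilon\to0$, any principal submatrix that omits an index of $D$ tends to an invertible matrix in which active and inactive variables are uncorrelated. The limits below follow from this. They are uniform in $p$, since only six columns interact.

The support $S^\circ=D\cup K$ has
$$
\mathcal L(S^\circ)/n=3-\frac{27\epsilon^2}{10\epsilon^2}=0.3 .
$$
Any other support of size $k$ that contains $D$ misses an element of $K$, so its loss is at least $n$. If $S$ does not contain $D$, then $\mathcal L(S)/n\to|S^*\setminus S|$. Thus, for small $\epsilon$, the support $S^\circ$ beats every support except $S^*$. It is three swaps away from $S^*$, so it is stable.

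**First variant.** Theorem 5 of [VB] claims consistency in the setting of Corollary 3 with $\gamma_{d-1}$ in place of $\gamma_d$. In our example, $\gamma_2\to0$ as $\epsilon\to0$. For small fixed $\epsilon$ and $c$ and for large $p$, all its hypotheses hold with $d=3$ and $S^{(1)}=S^\circ$. Yet SWAP returns $S^\circ$. Corollary 3 is a corrected statement.

**Second variant.** Theorem 6 of [VB] claims consistency from any start in $\Omega_{k,d}$ when $0<c^2<1/(18\sigma^2)$,
$$
g(\nu_d,\rho_{k-1,0}/2,c\sigma)<0,\qquad\text{and}\qquad n>\frac{4\big(2k+\log(k(p-k))\big)}{c^2\beta_{\min}^2\rho_{2k}^2}.
$$
In the form used in Appendix C of [VB], the parameter is
$$
\nu_d=\max_{S\in\Omega_{k,d}\setminus\{S^*\}}\ \min_{i\in S\setminus S^*}\ \max_{j\in S,\ j'\notin S\cup S^*}\frac{\|b_i\|_1^2+\|b_{j'}\|_1^2}{\min\{\Sigma^B_{i,i},\Sigma^B_{j',j'}\}},
$$
where $B=S\setminus\{i,j\}$, $U=(S^*\setminus S)\cup\{j\}$, and $b_l=\Sigma^B_{l,U}(\Sigma^B_{U,U})^{-1}$.

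If $j=i$ is allowed, then that choice makes $b_i$ a coordinate vector. Hence $\nu_d\ge1$, and the hypothesis never holds. If $j=i$ is excluded, take $d=2$ in our example. The set $B\cup U$ contains at most one inactive variable, and there are two cases as $\epsilon\to0$:

- If $j$ is active, the numerator tends to $0$, and the denominator has limit at least $3/4$.
- If $j$ is inactive, each $\|b_l\|_1$ has limit at most $1/2$, and the denominator tends to $1$.

So $\limsup_{\epsilon\to0}\nu_2\le1/2$, and the hypotheses hold for small fixed $\epsilon$ and $c$ and for large $p$. However, from $\{1,4,5\}\cup K\in\Omega_{k,2}$, SWAP moves to $S^\circ$ and stops.

### 4.4 Discussion

**Remark 5 (The Union Bound).** The proof in [VB] ends with the error term $4\binom pk e^{-c^2n\rho_{2k}^2\beta_{\min}^2/2}$, which the stated condition on $n$ bounds only by $4$. Our exponent is twice as large. The error therefore tends to zero even when $n$ barely exceeds the threshold.

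**Remark 6 (Exhaustive Search).** Every minimizer of the loss among supports of size $k$ is stable. On the event used to prove Theorem 2, $S^*$ is therefore the unique minimizer. Under these hypotheses, the success of exhaustive search is a consequence of the analysis of SWAP.

## 5. Conclusions

We have proved the main recovery theorem for SWAP from three elementary inequalities and a scalar tail bound. The argument needs fewer hypotheses than the original, gives an explicit probability of error, and also bounds the number of iterations. We do not know whether the factor $\log\binom pk$ in the number of observations can be reduced without further assumptions on $X$.

## Appendix A. Proof of Proposition 1

Write $\eta=1-\sqrt{\gamma_d}\in(0,1]$ and $\mu=\sqrt n\,\rho_{2k}\beta_{\min}$. Fix $S\in\Omega_{k,d}\setminus\{S^*\}$, and let $i$ attain the minimum in (2). With $A=S\setminus\{i\}$ and $T=S^*\setminus S$, define
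$$
u=\frac{\Pi^\perp[A]X_i}{\|\Pi^\perp[A]X_i\|_2},\qquad V=\frac{\Pi^\perp[A]X_T}{\sqrt n},\qquad h=\frac{V\beta^*_T}{\|\beta^*_T\|_1}.
$$
The vector $u$ is well defined by (1). The columns $v_j$ of $V$ have norm at most $1$, and hence so does $h$. For any $\alpha$, we can write $\sqrt n\,V\alpha=X\theta$ with $\theta$ supported in $A\cup T$ and $\theta_T=\alpha$. So (1) gives
$$
\|V\alpha\|_2^2\ge\rho_{2k}\|\alpha\|_2^2. \tag{4}
$$

Regress $u$ on $V$. The coefficient vector is $a=(V^\top V)^{-1}V^\top u$, and $\|a\|_1^2$ is exactly the ratio in (2). Thus
$$
u=Va+e,\qquad \|a\|_1\le1-\eta,\qquad V^\top e=0,\qquad\|e\|_2\le1. \tag{5}
$$
The residual $e$ is orthogonal to the columns of $X_A$ and of $V$, and hence to those of $X_T$. Since $S^*\subseteq A\cup T$,
$$
e^\top y=e^\top w. \tag{6}
$$

We now prove three inequalities involving $m=\|V^\top y\|_\infty$.

First, adding $i$ to $A$ lowers the loss by $(u^\top y)^2$. Adding $j\in T$ instead lowers it by $(v_j^\top y)^2/\|v_j\|_2^2\ge(v_j^\top y)^2$. Therefore
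$$
\mathcal L(S)-\min_{j\in T}\mathcal L(A\cup\{j\})\ \ge\ m^2-(u^\top y)^2. \tag{7}
$$
Second, (5), (6), and Hölder's inequality give
$$
|u^\top y|\le(1-\eta)m+|e^\top w|. \tag{8}
$$
Third, Hölder's inequality, (4), and $\|\beta_T^*\|_2^2\ge\beta_{\min}\|\beta^*_T\|_1$ give
$$
m\ \ge\ h^\top y\ =\ \frac{\sqrt n\,\|V\beta_T^*\|_2^2}{\|\beta_T^*\|_1}+h^\top w\ \ge\ \mu+h^\top w. \tag{9}
$$
The equality holds because $\Pi^\perp[A]X\beta^*=\sqrt n\,V\beta_T^*$.

Suppose that $S$ is stable. Then (7) gives $m\le|u^\top y|$, so (8) gives $\eta m\le|e^\top w|$. By (9), for one of the two signs,
$$
(\pm e-\eta h)^\top w\ \ge\ \eta\mu. \tag{10}
$$

If $\sigma=0$, then $w=0$ almost surely and (10) fails. Otherwise, note that the two vectors $b=\pm e-\eta h$ are deterministic, and that $\|b\|_2^2\le2$ because $e\perp h$. By (A3), $\mathbb Ee^{\lambda b^\top w}\le e^{\lambda^2\sigma^2}$. For $t>0$, Markov's inequality with $\lambda=t/(2\sigma^2)$ gives
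$$
\Pr(b^\top w\ge t)\le e^{-t^2/(4\sigma^2)}. \tag{11}
$$
Taking $t=\eta\mu$ and summing over the two signs proves the proposition. ∎

## Appendix B. Proof of Proposition 4

We use the notation of Appendix A with $d=k$. Consider the event that, for every wrong support and both signs,
$$
\left(\pm e-\tfrac78\eta h\right)^\top w\le\tfrac34\eta\mu .
$$
It holds almost surely if $\sigma=0$. Otherwise, (3) and the condition on $n$ give $\eta^2\mu^2/(4\sigma^2)>2\log\binom pk$. The bound (11) applies to any fixed $b$ with $\|b\|_2^2\le 2$, so the event fails with probability at most $2\binom pk^{1-9/8}$.

On this event, (9) gives
$$
|e^\top w|\le\tfrac78\eta(m-\mu)+\tfrac34\eta\mu=\tfrac\eta8(7m-\mu).
$$
Hence $m\ge\mu/7$, and (8) gives $|u^\top y|\le(1-\eta/8)m$. By (7), the best swap at a wrong support lowers the loss by at least
$$
\eta m^2/8\ \ge\ \eta\mu^2/392. \tag{12}
$$
In particular, $S^*$ minimizes the loss, and the excess $\Delta(S)=\mathcal L(S)-\mathcal L(S^*)$ is at least $\eta\mu^2/392$ at every wrong support.

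On the other hand, $A\subseteq S$ and $S^*\subseteq A\cup T$. So (4) gives
$$
\Delta(S)\le\mathcal L(A)-\mathcal L(A\cup T)=y^\top V(V^\top V)^{-1}V^\top y\le km^2/\rho_{2k}.
$$
By (12), each swap therefore multiplies $\Delta$ by at most $1-\eta\rho_{2k}/(8k)$. Every support has $\Delta\le\|y\|_2^2$. If the support is still wrong after $r\ge0$ swaps, then
$$
\eta\mu^2/392\le e^{-r\eta\rho_{2k}/(8k)}\|y\|_2^2 .
$$
Solving for $r$ and counting the final swap gives the stated bound. ∎

## References

K. Axiotis and M. Sviridenko. Sparse convex optimization via adaptively regularized hard thresholding. arXiv:2006.14571, 2020.

T. T. Cai and L. Wang. Orthogonal matching pursuit for sparse signal recovery with noise. *IEEE Transactions on Information Theory*, 57(7):4680–4688, 2011.

A. Das and D. Kempe. Submodular meets spectral: Greedy algorithms for subset selection, sparse approximation and dictionary selection. In *International Conference on Machine Learning*, 2011.

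D. Gamarnik and I. Zadik. Sparse high-dimensional linear regression. Algorithmic barriers and a local search algorithm. arXiv:1711.04952, 2017.

A. Hashemi and H. Vikalo. Sparse recovery via orthogonal least-squares under presence of noise. arXiv:1608.02554, 2016.

S. Shalev-Shwartz, N. Srebro, and T. Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM Journal on Optimization*, 20(6):2807–2832, 2010.

C. Soussen, R. Gribonval, J. Idier, and C. Herzet. Joint $k$-step analysis of orthogonal matching pursuit and orthogonal least squares. *IEEE Transactions on Information Theory*, 59(5):3158–3174, 2013.

J. A. Tropp. Greed is good: Algorithmic results for sparse approximation. *IEEE Transactions on Information Theory*, 50(10):2231–2242, 2004.

D. Vats and R. G. Baraniuk. When in doubt, SWAP: High-dimensional sparse recovery from correlated measurements. In *Advances in Neural Information Processing Systems*, pages 989–997, 2013a.

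[VB] D. Vats and R. G. Baraniuk. Swapping variables for high-dimensional sparse regression with correlated measurements. arXiv:1312.1706, 2013b.

T. Zhang. On the consistency of feature selection using greedy least squares regression. *Journal of Machine Learning Research*, 10:555–568, 2009.
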